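\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Acl}{\mathcal{A}^{2,\mathrm{cl}}}
\newcommand{\ddr}{\mathrm{d}_{\mathrm{dR}}}
\newcommand{\uD}{\underline{\mathbf{D}}}
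\newcommand{\B}{\mathrm{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Isot}{\mathrm{Isot}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\QCoh}{\mathbf{QCoh}}
\newcommand{\Spec}{\operatorname{\mathbf{Spec}}}
\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\Tot}{\mathbf{Tot}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}

\begin{document}

\title{Lagrangian deformation to the normal cone by division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calaque and Safronov proved that a shifted Lagrangian morphism of derived prestacks degenerates, through Lagrangian morphisms, to the zero section of a shifted cotangent bundle. This article gives a short direct proof in the same generality. The symplectic form of the family is the original form divided by the deformation parameter, and its properties follow from $\bG_m$-equivariance. We also show that the Lagrangian structure of the family is determined by its general fiber.
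\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

\subsection*{Deformation to the normal cone}

Every morphism $f\colon L\rightarrow X$ of derived prestacks is the general member of a $\bG_m$-equivariant family $L\times\bA^1\rightarrow\bD_{L/X}$ over $\bA^1$, its \emph{deformation to the normal cone} \cite{GR,KR,Hek,HKR}. If $f$ has a cotangent complex, the special member is the zero section of the normal bundle $T[1](L/X)$. We record the equivariance by passing to the quotient $L\times\Theta\rightarrow\uD_{L/X}$, a family over $\Theta=[\bA^1/\bG_m]$.

An $n$-shifted Lagrangian structure on $f$, in the sense of \cite{PTVV}, identifies the normal bundle with $T^*[n]L$. Calaque conjectured that the whole family is then Lagrangian \cite[Conjecture 3.2]{Cal}. Calaque and Safronov proved this, after inserting a twist by $\cO_\Theta(-1)$. The result is the third theorem in the introduction of \cite{CS}, and its equivariant form is the final corollary of \cite[Section 5.2]{CS}. Our goal is to give a simpler proof of that form.

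\begin{maintheorem}[Calaque--Safronov; Theorem \ref{thm:main}]\label{mainthm:existence}
An $n$-shifted Lagrangian structure on a morphism $L\rightarrow X$ of derived prestacks extends from the open point of $\Theta$ to an $\cO_\Theta(-1)[n]$-twisted Lagrangian structure on $L\times\Theta\rightarrow\uD_{L/X}$. The special fiber of the extension is, $\bG_m$-equivariantly, the zero section $L\rightarrow T^*[n]L$ with its canonical Lagrangian structure. In particular, $L\times\bA^1\rightarrow\bD_{L/X}$ is $n$-shifted Lagrangian relative to $\bA^1$.
\end{maintheorem}

As in \cite{CS}, the prestacks need not be geometric or satisfy descent.

\subsection*{Division by the parameter}

The only earlier proof known to us is that of \cite{CS}. It puts a relative orientation on $\B\bG_m\rightarrow\Theta$ and applies an AKSZ theorem for diagrams of Weil restrictions, which builds on \cite{CHS}. This yields a $2$-fold Lagrangian correspondence. The special fiber is then found by computing the integration of forms over $\bA^1[-1]$ and comparing the result with the Lagrangian structure of a conormal bundle.

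We use none of these ingredients. Let $\omega$ be the symplectic form on $X$, let $t$ be the coordinate on $\bA^1$ and let $\pi\colon\bD_{L/X}\rightarrow X$ be the projection. The proof consists of three observations.
\begin{itemize}
\item Where $t=0$, the map $\pi$ factors through $L$. The isotropic structure therefore makes $\pi^*\omega$ vanish there, so $\pi^*\omega$ can be divided by $t$. This gives the form on the family.
\item Up to a twist, the normal complex of $L\times\Theta\rightarrow\uD_{L/X}$ is constant along $\Theta$. Equivariance forces its map to $\bL_L[n]$ to be constant too. This map is invertible at $t=1$, hence everywhere.
\item A closed two-form of weight one on the total space of a perfect complex $V$ on $L$ is the pullback of the canonical form along a linear map $V\rightarrow\bL_L[n]$. For the special fiber, this is the map just shown to be invertible.
\end{itemize}
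No result of \cite{CS} is used. To state Theorem \ref{mainthm:existence} for non-geometric prestacks, one needs to know that two-forms are sections of $\wedge^2\bL$, so we include a proof of this as well (Proposition \ref{prop:sections}).

The model for our argument is the linear approximation of a symplectic form along a Lagrangian submanifold, as presented in \cite[Section 4.1]{Mei}. The third observation appears there for manifolds, together with the use of scaling to spread non-degeneracy from the zero section. In derived geometry, a weight argument similar to the second observation is used in \cite[Section 2.2]{Cal}, and the translation of weights into twists is used in \cite{GiR}. Park \cite{Par} describes closed forms as formal functions on deformation spaces and constructs a related degeneration of locked symplectic fibrations. The properties of $\uD_{L/X}$ in Section \ref{sect:space} are known (see \cite{GR,HKR,CS}), and we derive them from its functor of points.

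\subsection*{Uniqueness}

The following complement is not needed for Theorem \ref{mainthm:existence}. It implies that our Lagrangian structure is equivalent to the one constructed in \cite{CS}.

\begin{maintheorem}[Theorem \ref{thm:uniqueness}]
The space of $\cO_\Theta(-1)[n]$-twisted isotropic structures on $L\times\Theta\rightarrow\uD_{L/X}$ which extend a given $n$-shifted isotropic structure on $L\rightarrow X$ is contractible.
\end{maintheorem}

\section{Preliminaries}

\subsection{Derived algebraic geometry}

We fix a $\mathbb{Q}$-algebra $\bK$. All cdgas are connective and $\bK$-linear, all constructions are derived, and $|V|$ is the underlying space of a complex $V$. A \defterm{prestack} is a functor from cdgas to spaces. Large limits are taken in a larger universe. The prestacks called $L$ and $X$ send the zero ring to a point. This convention is implicit in \cite{CS}, where it is what makes the general fiber of $\bD_{L/X}$ equal to $X$.

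Let $\cM$ be the $\infty$-category of pairs $(A,M)$ consisting of a cdga and a connective module. For a prestack $Y$ and $P\in\Perf(Y)$ we consider two categories of elements:
\begin{itemize}
\item $\cC(Y)$, whose objects are pairs $(A,y)$ with $y\in Y(A)$;
\item $\cC(Y,P)$, whose objects are triples $(A,y,y^*P\rightarrow M)$ with $(A,M)\in\cM$ and $y\in Y(A)$.
\end{itemize}
Restriction of scalars makes $\cC(Y,P)\rightarrow\cC(Y)$ a Cartesian fibration.

We use two formal facts. By the Yoneda lemma, a functor to spaces is the colimit of the corepresentable functors indexed by its elements. By \cite[Theorem 4.1.3.1]{HTT}, restricting a diagram along a left adjoint does not change its limit; in particular, a limit over a Cartesian fibration may be computed along the fibers first.

\subsection{Weights}

The stack $\Theta$ classifies line bundles $I$ together with a map $t\colon I\rightarrow\cO$. The universal line bundle is $\cI=\cO_\Theta(-1)$. We write $\B=\B\bG_m$ for the zero locus of $t$ and $u\colon pt\rightarrow\Theta$ for its open complement, and we trivialize $u^*\cI$ by $t$. Pullbacks along projections are omitted from the notation.

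\begin{lem}\label{lm:weights}
Let $Z$ be a prestack and $Q\in\QCoh(Z)$. Then $\Gamma(Z\times\B,Q\otimes\cI^k)=0$ for $k\neq0$, and the pullback maps
\[\Gamma(Z,Q)\longrightarrow\Gamma(Z\times\Theta,Q)\longrightarrow\Gamma(Z\times\B,Q)\]
are isomorphisms. In particular, a section of $Q$ on $Z\times\Theta$ is the pullback of its restriction along $u$.
\end{lem}
\begin{proof}
Passing to limits, we may assume that $Z$ is affine. The claims then say that the trivial representation $Q$ has no part of nonzero weight, and that the weight zero part of $Q[t]$ is $Q$.
\end{proof}

\subsection{Differential forms}

We use the definitions of \cite{PTVV} and \cite[Section 2.1]{CS}, written out as follows. For a map of cdgas $R\rightarrow A$ and a graded (that is, shifted) line bundle $\cL$ on $\Spec R$, put
\[\cA^p_R(A;\cL)=\big|\wedge^p\bL_{A/R}\otimes_R\cL\big|,\qquad
\Acl_R(A;\cL)=\Big|\prod_{p\geq2}\wedge^p\bL_{A/R}[2-p]\otimes_R\cL\Big|.\]
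The differential on the product is the sum of the internal differential and $\ddr$.

\begin{df}
Let $Y\rightarrow S$ be a morphism of prestacks and $\cL$ a graded line bundle on $S$. The space of \defterm{$\cL$-twisted closed two-forms} on $Y/S$ is
\begin{equation}\label{eq:forms}
\Acl_S(Y;\cL)=\lim_{\Spec R\rightarrow S}\ \lim_{\Spec A\rightarrow Y\times_S\Spec R}\Acl_R(A;\cL).
\end{equation}
The same limit defines $\cA^p_S(Y;\cL)$. For $S=pt$ and $\cL=\bK[n]$ we write $\Acl(Y;n)$.
\end{df}

These pointed spaces are contravariant in the arrow $Y\rightarrow S$. Colimits of prestacks are stable under base change, so both $Y\mapsto\Acl_S(Y;\cL)$ and $S'\mapsto\Acl_{S'}(Y\times_SS';\cL)$ send colimits of $S$-prestacks to limits.

If $Y/S$ has a cotangent complex, pulling back sections to affine schemes gives a natural map
\begin{equation}\label{eq:sections}
\big|\Gamma(Y,\wedge^2\bL_{Y/S}\otimes\cL)\big|\longrightarrow\cA^2_S(Y;\cL).
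\end{equation}
It is an equivalence when $Y\rightarrow S$ is affine, since the inner limit in \eqref{eq:forms} then reduces to one term. To define non-degeneracy we need the same for perfect $\bL_{Y/S}$. This is a case of the theorem in \cite[Section 2.2]{CS}. Our proof rearranges theirs, with the next lemma in place of the description of functions on linear stacks from \cite{Mon,Par}.

\begin{lem}\label{lm:linear}
Let $P$ be a perfect module over a cdga $A$. Then $\wedge^2P\rightarrow\lim\wedge^2M$ is an isomorphism, where the limit is over all maps $P\rightarrow M$ to connective $A$-modules.
\end{lem}
\begin{proof}
We first show that $Q\otimes P\rightarrow\lim(Q\otimes M)$ is an isomorphism for every $A$-module $Q$. Since $Q$ may be shifted, it suffices to check this on underlying spaces. The functor $\Phi(Q)=|Q\otimes-|$ on connective modules sends $0$ to a point and pushouts to pullbacks. Functors with these two properties form a stable $\infty$-category \cite[Proposition 1.4.2.16]{HA}, and $\Phi$ is exact because it preserves finite limits. The map in question is
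\[\Map(P^\vee,Q)\longrightarrow\Map(\Phi(P^\vee),\Phi(Q)).\]
If $P$ is connective, it is an equivalence by the Yoneda lemma. Shifting $P^\vee$ and $Q$ simultaneously gives the general case.

The indexing category has binary products, so its diagonal functor is a left adjoint. Therefore
\[\lim_M\,(M\otimes M)\cong\lim_M\lim_{M'}\,(M\otimes M')\cong\lim_M\,(M\otimes P)\cong P\otimes P.\]
In characteristic zero, $\wedge^2$ is a natural retract of the tensor square.
\end{proof}

\begin{prop}\label{prop:sections}
If $\bL_{Y/S}$ is perfect, then \eqref{eq:sections} is an equivalence.
\end{prop}
\begin{proof}
Both sides are limits over $\Spec R\rightarrow S$, so we may assume that $S=\Spec R$ and drop the invertible module $\cL$. The map is induced by the composite
\[\lim_{\cC(Y)}\wedge^2y^*\bL_{Y/S}\longrightarrow\lim_{\cC(Y,\bL_{Y/S})}\wedge^2M\longrightarrow\lim_{\cC(Y)}\wedge^2\bL_{A/R}.\]
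The first arrow is an isomorphism by Lemma \ref{lm:linear}, applied fiberwise. The second is restriction along the functor $(A,y)\mapsto(A,y,y^*\bL_{Y/S}\rightarrow\bL_{A/R})$. By the definition of $\bL_{Y/S}$, an object of $\cC(Y,\bL_{Y/S})$ is an $R$-algebra $A$, a connective $A$-module $M$ and a point $\tilde y\in Y(A\oplus M)$ over $R$. By the universal property of $\bL_{A/R}$, our functor is left adjoint to $(A,M,\tilde y)\mapsto(A\oplus M,\tilde y)$. So the second arrow is an isomorphism too.
\end{proof}

\subsection{Lagrangian structures}

For a morphism $g\colon Z\rightarrow Y$ of $S$-prestacks, the space of \defterm{$\cL$-twisted isotropic structures} is
\[\Isot_S(g;\cL)=\fib\big(\Acl_S(Y;\cL)\longrightarrow\Acl_S(Z;\cL)\big).\]
For $S=pt$ and $\cL=\bK[n]$ we write $\Isot(g;n)$ and speak of $n$-shifted structures. A point $\sigma$ of this space consists of a closed form $\omega$ and a nullhomotopy of $g^*\omega$.

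Suppose that $\bL_{Y/S}$ and $\bL_{Z/S}$ are perfect. By Proposition \ref{prop:sections}, contraction with $\omega$ defines a map $\omega^\flat\colon\bT_{Y/S}\rightarrow\bL_{Y/S}\otimes\cL$. The nullhomotopy factors the resulting map $g^*\bT_{Y/S}\rightarrow\bL_{Z/S}\otimes\cL$ through the \defterm{normal complex} $N_g=\cofib(\bT_{Z/S}\rightarrow g^*\bT_{Y/S})$. We obtain
\[\phi_\sigma\colon N_g\longrightarrow\bL_{Z/S}\otimes\cL.\]
Both $\omega^\flat$ and $\phi_\sigma$ commute with base change in $S$.

\begin{df}
The form $\omega$ is \defterm{non-degenerate} if $\omega^\flat$ is an isomorphism. The structure $\sigma$ is \defterm{Lagrangian} if $\bL_{Y/S}$ and $\bL_{Z/S}$ are perfect and both $\omega^\flat$ and $\phi_\sigma$ are isomorphisms.
\end{df}

The \defterm{twisted cotangent bundle} is the total space $T^*_\cL(Z/S)=\Tot_Z(\bL_{Z/S}\otimes\cL)$. Its \defterm{Liouville form} $\lambda$ assigns to a point $y\in Z(A)$ over $R$ and an element $v\in|y^*\bL_{Z/S}\otimes\cL|$ the image of $v$ in $|\bL_{A/R}\otimes\cL|$. The form $\ddr\lambda$, together with the vanishing of $\lambda$ at $v=0$, is the \defterm{canonical isotropic structure} on the zero section.

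\section{Closed two-forms of weight one}

In this section we show how to recognize a shifted cotangent bundle from its zero section. Let $L$ be a prestack with perfect cotangent complex, let $V\in\Perf(L)$ and put
\[E=\Tot_{L\times\B}(V\otimes\cI).\]
This $\B$-prestack encodes $\Tot_L(V)$ with its scaling action. For $V=\bL_L[n]$ it is $T^*_{\cI[n]}(L\times\B/\B)$, the equivariant form of $T^*[n]L$. We assume that $E/\B$ has a perfect cotangent complex. (This is automatic, and in our application it is supplied by Lemma \ref{lm:tangent}.)

Along the zero section $z\colon L\times\B\rightarrow E$ we have $z^*\bT_{E/\B}\cong\bT_L\oplus(V\otimes\cI)$, and so $N_z\cong V\otimes\cI$. Let $\Omega\in\Acl_\B(E;\cI[n])$. Its underlying two-form gives a section of
\[z^*(\wedge^2\bL_{E/\B})\otimes\cI[n]\cong\big((\wedge^2\bL_L\otimes\cI)\oplus(V^\vee\otimes\bL_L)\oplus(\wedge^2V^\vee\otimes\cI^{-1})\big)[n].\]
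By Lemma \ref{lm:weights}, the outer components vanish and the middle one is a map $\psi\colon V\rightarrow\bL_L[n]$ on $L$. We also write $\psi$ for the induced linear map $E\rightarrow T^*_{\cI[n]}(L\times\B/\B)$.

\begin{prop}\label{prop:linearforms}
With this notation, the following hold.
\begin{enumerate}
\item There is a homotopy $\Omega\simeq\psi^*\ddr\lambda$ of closed two-forms.
\item The space of nullhomotopies of the pullback of $\Omega$ to $L\times\B$ is contractible. The resulting isotropic structure $\tau$ on $z$ has $\phi_\tau\simeq\psi\otimes\id_\cI$.
\item If $\psi$ is an isomorphism, then $\Omega$ is non-degenerate.
\end{enumerate}
\end{prop}
\begin{proof}
For $(A,M)\in\cM$ let $E_{A,M}=\Spec_\B\Sym_A(M\otimes\cI^{-1})$. The $\cI^k$-twisted forms on $E_{A,M}/\B$ are the forms of weight $k$ on $\Sym_A(M)$, where $M$ has weight one. Over a point $I\in\B(C)$, a $C$-point of $E_{A,M}$ is a morphism $(A,M)\rightarrow(C,I)$ in $\cM$, while a $C$-point of $E$ is a point $\ell\in L(C)$ with a map $\ell^*V^\vee\rightarrow I$. The Yoneda lemma in $\cM$ therefore gives
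\begin{equation}\label{eq:colimit}
E\cong\colim_{\cC(L,V^\vee)^{\mathrm{op}}}E_{A,M}.
\end{equation}

(1) We first compute on $E_{A,M}$, using a semi-free cdga $A$ and a semi-free module $M$ with basis $(y_i)$. Let $W^p$ be the complex of $p$-forms of weight one on $\Sym_A(M)$. Its elements are uniquely of the form $\sum y_i\alpha_i+\sum\ddr y_i\wedge\beta_i$, where $\alpha_i$ and $\beta_i$ are forms on $A$. Those with all $\beta_i=0$ form the subcomplex $K^p=M\otimes_A\wedge^p\bL_A$. Reducing coefficients modulo $M$, that is, evaluating along the zero section, gives a natural chain map
\[\rho\colon W^p\longrightarrow K^{p-1},\qquad \sum y_i\alpha_i+\sum\ddr y_i\wedge\beta_i\longmapsto\sum y_i\beta_i.\]
Its kernel is $K^p$, and $\rho\circ\ddr=\id$ on $K^{p-1}$ by the Leibniz rule. Hence $W^p=K^p\oplus\ddr K^{p-1}$, and the complex of closed two-forms of weight one decomposes as
\[\prod_{p\geq2}W^p[2-p]=\ddr K^1\times\prod_{p\geq2}\big(K^p\xrightarrow{\ \sim\ }\ddr K^p\big)[2-p].\]
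All factors except the first are acyclic. So applying $\rho$ to the leading term is an equivalence
\[\rho\colon\Acl_\B(E_{A,M};\cI[n])\xrightarrow{\ \sim\ }\big|M\otimes_A\bL_A[n]\big|,\]
natural in $(A,M)$, with inverse $\ddr$. By \eqref{eq:colimit} we obtain an equivalence
\begin{equation}\label{eq:rho}
\Acl_\B(E;\cI[n])\xrightarrow{\ \sim\ }\lim_{\cC(L,V^\vee)}\big|M\otimes_A\bL_A[n]\big|.
\end{equation}

The maps $\ell^*V^\vee\rightarrow M$ and $\ell^*\bL_L\rightarrow\bL_A$ send $\psi$ to a point $(\psi_{A,M})$ of this limit. The image of $\Omega$ under \eqref{eq:rho} is $(\psi_{A,M})$, because evaluation along the zero section commutes with pullback along the linear maps $E_{A,M}\rightarrow E$. By the definition of $\lambda$, the pullbacks of $\psi^*\lambda$ are the one-forms $\psi_{A,M}\in|K^1[n]|$. As $\rho\circ\ddr=\id$, the image of $\psi^*\ddr\lambda$ is also $(\psi_{A,M})$. This proves (1).

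(2) A cdga concentrated in weight zero has no forms of weight one. Taking the limit over $\cC(L)$, we see that $\Acl_\B(L\times\B;\cI[n])$ is contractible. The map $\phi_\tau$ is the restriction of $z^*\bT_{E/\B}\rightarrow\bL_L\otimes\cI[n]$ to the summand $V\otimes\cI$, which is $\psi\otimes\id_\cI$ by definition.

(3) Let $Q$ be the cofiber of $\Omega^\flat$. It is perfect, so by Nakayama's lemma it suffices to show that it vanishes at each point of $E$ with values in a field $F$. The matrix of $z^*\Omega^\flat$ is antidiagonal, and up to twists, shifts and sign its entries are $\psi$ and its dual. So $z^*Q=0$. An $F$-point is given by $\ell\in L(F)$ and a map $\ell^*V^\vee\rightarrow F$. It defines a morphism $E_{F,F}=[\bA^1_F/\bG_m]\rightarrow E$ which sends $1$ to the given point and $0$ into the zero section. The support of the pullback of $Q$ to $\bA^1_F$ is closed, is $\bG_m$-invariant and misses $0$. It is therefore empty.
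\end{proof}

\section{Deformation to the normal cone}

In this section we construct the Lagrangian structure on the family and identify its fibers.

\subsection{Deformation space}\label{sect:space}

For a point $(t\colon I\rightarrow A)\in\Theta(A)$ write $\Spec\bar A=\Spec A\times_\Theta\B$. There is a cofiber sequence $I\rightarrow A\rightarrow\bar A$, so $\bar A$ is a perfect $A$-module. For a $\Theta$-prestack $Y$ put $Y_0=Y\times_\Theta\B$.

\begin{df}
The \defterm{deformation to the normal cone} of $f\colon L\rightarrow X$ is the $\Theta$-prestack $\uD=\uD_{L/X}$ whose space of $A$-points over $t\colon I\rightarrow A$ is
\[X(A)\times_{X(\bar A)}L(\bar A).\]
\end{df}

This is the functor of points of the mapping prestack used in \cite[Section 5.2]{CS}. Let $\pi\colon\uD\rightarrow X$ be the first projection. The construction is functorial in $f$, and $\uD_{L/L}=L\times\Theta$. So the morphism of arrows $\id_L\rightarrow f$ induces
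\[j\colon L\times\Theta\longrightarrow\uD.\]
Over the open point $u$ we have $\bar A=0$. There $\pi$ is an isomorphism, and it identifies $j$ with $f$.

\begin{lem}\label{lm:special}
The restriction of $\pi$ to $\uD_0$ factors as $\uD_0\xrightarrow{q}L\xrightarrow{f}X$, naturally in $f$. If $L$ and $X$ have cotangent complexes, the fiber of $\uD_0\rightarrow L\times\B$ over an $A$-point $(\ell,I)$ is naturally $\Map(\ell^*\bL_{L/X}[-1],I)$, and $j$ restricts to the zero section.
\end{lem}
\begin{proof}
Over $\B$ we have $\bar A=\Sym_A(I[1])=A\oplus I[1]$. The augmentation $\bar A\rightarrow A$ induces
\[q\colon X(A)\times_{X(\bar A)}L(\bar A)\longrightarrow X(A)\times_{X(A)}L(A)=L(A),\]
which commutes with the projections to $X(A)$. By the definition of the cotangent complex, the fiber of $q$ over $\ell$ is the fiber of $\Map(\ell^*\bL_L,I[1])\rightarrow\Map(\ell^*f^*\bL_X,I[1])$ over zero. This is $\Map(\ell^*\bL_{L/X},I[1])$, and $j(\ell)$ is its base point.
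\end{proof}

\begin{lem}\label{lm:tangent}
If $\bL_L$ and $\bL_X$ are perfect, then $\uD/\Theta$ has a perfect cotangent complex. There is an isomorphism $N_j\cong N_f\otimes\cI$ which is the identity over $u$.
\end{lem}
\begin{proof}
Let $(x,\ell)$ be an $A$-point of $\uD$ and $M$ a connective $A$-module. Since $\overline{A\oplus M}=\bar A\oplus(\bar A\otimes_AM)$, the space of derivations of $\uD/\Theta$ at this point with values in $M$ is $|\cT\otimes_AM|$, where
\[\cT=x^*\bT_X\times_{x^*\bT_X\otimes_A\bar A}\ell^*\bT_L.\]
The $A$-module $\cT$ is perfect because $\bar A$ is, and its formation commutes with base change in $A$. So the modules $\cT^\vee$ form a perfect cotangent complex.

At the image under $j$ of a point $\ell\in L(A)$, the tangent complex of $L\times\Theta/\Theta$ is given by the same formula with $L$ in place of $X$. Taking cofibers term by term, we find that $N_j$ at this point is
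\[\ell^*N_f\times_{\ell^*N_f\otimes_A\bar A}0\cong\ell^*N_f\otimes_AI.\]
The map to $\ell^*N_f$ induced by $\pi$ is $\id\otimes t$, which gives the claim over $u$.
\end{proof}

\subsection{Division by the parameter}

\begin{lem}\label{lm:division}
For a $\Theta$-prestack $Y$ there is a fiber sequence, natural in $Y$,
\[\Acl_\Theta(Y;\cI[n])\xrightarrow{\ t\ }\Acl_\Theta(Y;\cO[n])\longrightarrow\Acl_\B(Y_0;\cO[n]),\]
in which the second map is restriction.
\end{lem}
\begin{proof}
Let $(I\rightarrow R)\in\Theta(R)$ and let $A$ be an $R$-algebra. Tensor the complex of closed two-forms on $A/R$ with the sequence $I\rightarrow R\rightarrow\bar R$ of perfect $R$-modules. Since $\wedge^p\bL_{A/R}\otimes_R\bar R\cong\wedge^p\bL_{\bar A/\bar R}$, we get a natural fiber sequence
\[\Acl_R(A;I[n])\longrightarrow\Acl_R(A;R[n])\longrightarrow\Acl_{\bar R}(\bar A;\bar R[n]).\]
Now take the two limits in \eqref{eq:forms}. By base change, the colimit of the $\Spec\bar A$ for fixed $R$ is $Y\times_\Theta\Spec\bar R$, and the colimit of the $\Spec\bar R$ is $\B$. So the limit of the third term is $\Acl_\B(Y_0;\cO[n])$.
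\end{proof}

Lemma \ref{lm:special} provides the commutative square on the left below. Taking its vertical fibers and applying Lemma \ref{lm:division}, we obtain a pointed map
\[\delta_f\colon\Isot(f;n)\longrightarrow\Acl_\Theta(\uD;\cI[n]),\]
which sends an isotropic structure with form $\omega$ to ``$\pi^*\omega/t$''. It is natural in $f$, and its naturality for $\id_L\rightarrow f$ is the square on the right.
\begin{equation}\label{eq:squares}
\vcenter{\xymatrix{
\Acl(X;n)\ar[r]^-{\pi^*}\ar[d]_{f^*}&\Acl_\Theta(\uD;\cO[n])\ar[d]\\
\Acl(L;n)\ar[r]^-{q^*}&\Acl_\B(\uD_0;\cO[n])
}}
\qquad
\vcenter{\xymatrix{
\Isot(f;n)\ar[r]^-{\delta_f}\ar[d]&\Acl_\Theta(\uD;\cI[n])\ar[d]^{j^*}\\
\Isot(\id_L;n)\ar[r]^-{\delta_{\id}}&\Acl_\Theta(L\times\Theta;\cI[n])
}}
\end{equation}
The space $\Isot(\id_L;n)$ is contractible. Taking vertical fibers on the right therefore gives a map
\[\Isot(f;n)\longrightarrow\Isot_\Theta(j;\cI[n]),\qquad\sigma\longmapsto\tilde\sigma.\]

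\begin{thm}\label{thm:main}
Let $\sigma$ be an $n$-shifted Lagrangian structure on a morphism of prestacks $f\colon L\rightarrow X$.
\begin{enumerate}
\item The restriction of $(j,\tilde\sigma)$ to the open point of $\Theta$ is $(f,\sigma)$.
\item The isomorphism $\phi_\sigma\colon N_f\rightarrow\bL_L[n]$ identifies the restriction of $(j,\tilde\sigma)$ to $\B$ with the zero section of $T^*_{\cI[n]}(L\times\B/\B)$ and its canonical isotropic structure.
\item The structure $\tilde\sigma$ on $j\colon L\times\Theta\rightarrow\uD_{L/X}$ is Lagrangian.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By construction, $t\circ\delta_f$ is the forgetful map $\Isot(f;n)\rightarrow\Acl(X;n)$ followed by $\pi^*$, naturally in $f$. Over $u$, the maps $t$ and $\pi$ are our identifications of $\cI$ with $\cO$ and of $\uD$ with $X$. So $u^*\circ\delta_f$ is the forgetful map, naturally in $f$. After restriction along $u$, the right square of \eqref{eq:squares} is thus the Cartesian square defining $\Isot(f;n)$. Hence $u^*\tilde\sigma\simeq\sigma$.

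(2) By Lemma \ref{lm:tangent}, $\phi_{\tilde\sigma}$ is a map $N_f\otimes\cI\rightarrow\bL_L[n]\otimes\cI$. In other words, it is a section of $N_f^\vee\otimes\bL_L[n]$ on $L\times\Theta$. By (1), its restriction along $u$ is $\phi_\sigma$. Lemma \ref{lm:weights} gives
\begin{equation}\label{eq:constant}
\phi_{\tilde\sigma}\simeq\phi_\sigma\otimes\id_\cI.
\end{equation}

By Lemma \ref{lm:special}, the restriction of $j$ to $\B$ is the zero section of $\uD_0\cong\Tot_{L\times\B}(V\otimes\cI)$, where $V=\bT_{L/X}[1]$. Its normal complex $V\otimes\cI$ is the restriction of $N_j\cong N_f\otimes\cI$, and we use this to identify $V$ with $N_f$. Apply Proposition \ref{prop:linearforms} to the restriction $\Omega$ of $\delta_f(\sigma)$ to $\uD_0$. Part (2) of the proposition and \eqref{eq:constant} show that $\psi\simeq\phi_\sigma$. So
\[\psi\colon\uD_0\longrightarrow T^*_{\cI[n]}(L\times\B/\B)\]
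is an isomorphism which preserves the zero sections. It matches the closed two-forms by part (1) of the proposition. It matches their nullhomotopies on $L\times\B$ by the uniqueness in part (2).

(3) The relative cotangent complexes are perfect by Lemma \ref{lm:tangent}, and $\phi_{\tilde\sigma}$ is an isomorphism by \eqref{eq:constant}. It remains to show that the map of perfect complexes $\delta_f(\sigma)^\flat$ is an isomorphism, which can be checked at field-valued points of $\uD$. Such a point lies over $u$ or over $\B$. In the first case the claim follows from (1), since $X$ is symplectic. In the second it follows from Proposition \ref{prop:linearforms}(3), since $\psi$ is an isomorphism.
\end{proof}

\begin{rmk}
The pullback of $\cI$ to $\bA^1$ has a generator $e$ whose image in $\cO$ is the coordinate. So base change turns $\tilde\sigma$ into an $n$-shifted Lagrangian structure on $L\times\bA^1\rightarrow\bD_{L/X}$ relative to $\bA^1$, whose fiber at $0$ is the zero section $L\rightarrow T^*[n]L$. At an invertible $a\in\bA^1$ the fiber is $(f,\sigma)$, where $\cI$ is trivialized by $t$ as before. Written in terms of $e$, the same structure reads $a^{-1}\sigma$. By Theorem \ref{thm:uniqueness} below, the structure of \cite{CS} has the same normalization.
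\end{rmk}

\subsection{Uniqueness}

The proof of Theorem \ref{mainthm:existence} is complete. We end by showing that there is no other extension of $\sigma$ with the same twist.

\begin{thm}\label{thm:uniqueness}
For every morphism of prestacks $f\colon L\rightarrow X$, the restriction map
\[u^*\colon\Isot_\Theta(j;\cI[n])\longrightarrow\Isot(f;n)\]
is an equivalence.
\end{thm}
\begin{proof}
Let $\cP$ be the $\infty$-category of maps of cdgas $C\rightarrow C'$ which are surjective on $H^0$. The morphism $f$ defines a functor
\[h_f(C\rightarrow C')=X(C)\times_{X(C')}L(C')\]
on $\cP$. Its values on $A\rightarrow\bar A$, on $A\rightarrow A$ and on $A\rightarrow0$ give the $A$-points of $\uD$, of $L$ and of $X$ respectively. Writing $h_f$ as a colimit of corepresentable functors thus writes these three prestacks as compatible colimits. Both sides of $u^*$ send these colimits to limits. So we may assume that $f$ comes from an object of $\cP$, that is, $f$ is a closed immersion of derived affine schemes.

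In this case $\uD\rightarrow\Theta$ is affine, as shown by Hekking \cite{Hek}; we recall a proof. The objects $\bK[x]\rightarrow\bK[x]$ and $\bK[x]\rightarrow\bK$ corepresent $|C|$ and $|\fib(C\rightarrow C')|$. These functors jointly detect isomorphisms in $\cP$, so the two objects generate $\cP$ under colimits. Their deformation spaces are $\bA^1\times\Theta$ and $\Tot_\Theta(\cI)$, which are affine over $\Theta$. The construction $\uD$ sends colimits in $\cP$ to limits over $\Theta$, and limits of affine $\Theta$-schemes are affine.

The complexes of closed forms are complete for the filtration by form degree, so it suffices to treat each degree $p$ separately. Let $G\in\QCoh(\Theta)$ be the fiber of the restriction map from relative $p$-forms on $\uD$ to relative $p$-forms on $L\times\Theta$. Since both are affine over $\Theta$, the formation of $G$ commutes with base change. Put $G_k=\Gamma(\Theta,G\otimes\cI^k)$. We must show that
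\[G_1\longrightarrow u^*G\cong\colim\big(G_1\xrightarrow{t}G_0\xrightarrow{t}G_{-1}\xrightarrow{t}\cdots\big)\]
is an isomorphism. Write $L=\Spec A$. The module $M=\bL_{L/X}[-1]$ is connective, and $\uD_0\cong E_{A,M}$ by Lemma \ref{lm:special}. So the cofiber of $G_{k+1}\rightarrow G_k$ is the weight $k$ part of $\fib(\wedge^p\bL_{\Sym_A(M)}\rightarrow\wedge^p\bL_A)$. This vanishes for $k\leq0$, so all the transition maps are isomorphisms.
\end{proof}

\begin{thebibliography}{PTVV13}

\bibitem[Cal19]{Cal}
D. Calaque, \emph{Shifted cotangent stacks are shifted symplectic}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{28} (2019), 67--90.

\bibitem[CHS21]{CHS}
D. Calaque, R. Haugseng and C. Scheimbauer, \emph{The AKSZ construction in derived algebraic geometry as an extended topological field theory}, arXiv:2108.02473.

\bibitem[CS24]{CS}
D. Calaque and P. Safronov, \emph{Shifted cotangent bundles, symplectic groupoids and deformation to the normal cone}, arXiv:2407.08622.

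\bibitem[GaR17]{GR}
D. Gaitsgory and N. Rozenblyum, \emph{A study in derived algebraic geometry, Volume II}, Mathematical Surveys and Monographs 221, American Mathematical Society, 2017.

\bibitem[GiR17]{GiR}
V. Ginzburg and N. Rozenblyum, \emph{Gaiotto's Lagrangian subvarieties via derived symplectic geometry}, arXiv:1703.08578.

\bibitem[Hek21]{Hek}
J. Hekking, \emph{Graded algebras, projective spectra and blow-ups in derived algebraic geometry}, preprint, 2021.

\bibitem[HKR25]{HKR}
J. Hekking, A. A. Khan and D. Rydh, \emph{Deformation to the normal bundle and blow-ups via derived Weil restrictions}, arXiv:2511.19412.

\bibitem[KR18]{KR}
A. A. Khan and D. Rydh, \emph{Virtual Cartier divisors and blow-ups}, arXiv:1802.05702.

\bibitem[Lur09]{HTT}
J. Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[Lur17]{HA}
J. Lurie, \emph{Higher algebra}, 2017.

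\bibitem[Mei20]{Mei}
E. Meinrenken, \emph{Euler-like vector fields, normal forms, and isotropic embeddings}, arXiv:2001.10518.

\bibitem[Mon21]{Mon}
L. Monier, \emph{A note on linear stacks}, preprint, 2021.

\bibitem[PTVV13]{PTVV}
T. Pantev, B. To\"en, M. Vaqui\'e and G. Vezzosi, \emph{Shifted symplectic structures}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{117} (2013), 271--328.

\bibitem[Par24]{Par}
H. Park, \emph{Shifted symplectic pushforwards}, arXiv:2406.19192.

\end{thebibliography}

\end{document}
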